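\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\seq}[1]{{\boldsymbol{#1}}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{^{\mathsf t}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title{Partition $q$-series, cluster transformations and theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato and Terashima proved that the partition $q$-series of a quiver
mutation loop is unchanged by pentagon moves. We determine all moves with
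the same local invariance property. Two mutation sequences have the same
convergent state sums, for all boundary values, if and only if they induce
the same cluster transformation and have the same theta function. The
latter is read off from the red mutations. We also decompose the partition
$q$-series of every nondegenerate positive loop into theta series of an
explicit lattice and finitely many series that depend only on the cluster
transformation. The proofs apply to all quivers and rest on the positivity
theorem for quantum cluster algebras. For square products of Dynkin
quivers, we obtain loops that give full characters of integrable modules
over affine Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Kato and Terashima \cite{KT1} attached to a quiver mutation loop $\gamma$
a state sum $Z(\gamma)$, its \emph{partition $q$-series}. They showed that
$Z(\gamma)$ is invariant under pentagon moves \cite[Theorem 4.1]{KT1}.
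They also computed it for one special loop on each square product of
Dynkin quivers, and found fermionic character formulas.

The pentagon is only one of the relations among mutations. It is natural
to ask whether $Z(\gamma)$ respects all of them, that is, whether it
depends only on the cluster transformation induced by $\gamma$. This fails
already for the quiver with one vertex: a single mutation gives
$(-q^{1/2};q)_\infty$, and three mutations give its cube. Our purpose is
to find what else the series depends on, for an arbitrary quiver.

The answer is a theta function. For a mutation sequence $\seq m$, let
$\K_{\seq m}(s,s')$ be the state sum with boundary values $s$ and $s'$.
Then $Z(\gamma)$ is the trace of $\K_\gamma$, and a pentagon move
preserves $Z$ because it preserves $\K$. The $c$-vectors at the $r$ red
mutations of $\seq m$ define a theta function $\Theta_{\seq m}$ of a
lattice of rank $r$. Under a convergence condition, which holds for every
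part of every loop considered in \cite{KT1}, we prove that
\begin{equation}\label{eq:intro1}
 \K_{\seq m}=\K_{\seq m'}\quad\Longleftrightarrow\quad
 \begin{array}{l}
 \seq m,\seq m'\text{ induce the same cluster transformation,}\\
 \text{and }\Theta_{\seq m}=\Theta_{\seq m'}
 \end{array}
\end{equation}
(Theorem \ref{thm:moves}). For every nondegenerate positive loop we then
obtain a finite decomposition
\begin{equation}\label{eq:intro2}
 Z(\gamma)=\frac1{(q)_\infty^{\,r}}\sum_{\xi}\theta_\xi(q)\,Z_\xi(q)
\end{equation}
(Theorem \ref{thm:decomp}). The $Z_\xi$ depend only on the cluster
transformation, and the $\theta_\xi$ are theta series of cosets of an
explicit positive definite lattice of rank $r$.

The closest earlier work is \cite{KT2}. There the weights are modified at
red mutations, and the modified series of a reddening sequence is
identified with the combinatorial Donaldson--Thomas invariant of Keller
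\cite{Ke}. We borrow from \cite{KT2} the passage from states to quantum
dilogarithms. For sequences without red mutations, the implication
$\Leftarrow$ in \eqref{eq:intro1} is essentially contained in
\cite{KT2,Ke}. Here we keep the original weights. The dilogarithm products
then lie in no completed quantum torus, and their factors cannot be
cancelled freely. We handle them by means of Davison's positivity theorem
\cite{Da}. The commutation rule for theta functions that we use is
familiar from \cite{FV} and from computations of monodromy traces
\cite{CNV,CSVY}. Other developments of \cite{KT1} can be found in
\cite{KMT,Mi,IT}.

Section \ref{sec:BG} fixes notation and rewrites the state sums. Section
\ref{sec:fact} proves the factorization on which the rest depends. In
Section \ref{sec:moves} we prove \eqref{eq:intro1}, and show by an example
that the theta function cannot be replaced by its linear monodromy.
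Section \ref{sec:decomp} proves \eqref{eq:intro2}, and Section
\ref{sec:square} applies it to square products.

Two limits of these results should be noted. The classification concerns
moves that preserve the state sum for all boundary values, and does not
list accidental equalities between traces. Also, the $Z_\xi$ are
invariants of a cluster transformation but not of its conjugacy class; our
description of conjugation is only partial (Remark \ref{rem:conj}).

\section{Backgrounds}\label{sec:BG}

\subsection{States and transfer matrices}

Quivers have vertices $1,\dots,n$ and no $1$-cycles or $2$-cycles. We put
$b_{ij}=\#\{i\to j\}-\#\{j\to i\}$, $[a]_+=\max(a,0)$,
$\N=\{0,1,\dots\}$ and $(q)_k=(1-q)\cdots(1-q^k)$. For a vector $k$ and a
square matrix $A$ we write $(q)_k=\prod_t(q)_{k_t}$ and $A[k]=k\tp Ak$.

A \emph{mutation sequence} $\seq m$ is a word in mutations $\mu_v$ and
relabelings of the vertices, applied to a quiver $Q$ from left to right.
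It is a \emph{loop} if it ends at the labeled quiver $Q$.

A \emph{state} of $\seq m$ attaches a vector $s\in\Q^n$ to each quiver
along the sequence, subject to the following rules. A relabeling permutes
the entries along with the vertices. A mutation at $v$ changes only $s_v$,
to a value $s'_v$ for which the first of the numbers
\[
 k=s_v+s'_v-\sum_{a\to v}s_a,\qquad k^\vee=s_v+s'_v-\sum_{v\to b}s_b
\]
lies in $\N$. The arrows are those before the mutation. The \emph{weight}
of the state is the product of $q^{kk^\vee/2}/(q)_k$ over all mutations.

The \emph{transfer matrix} $\K_{\seq m}(s,s')$ is the sum of the weights of
the states that begin at $s$ and end at $s'$. For a loop $\gamma$ we set
\[
 Z(\gamma)=\sum_{s\in\Q^n}\K_\gamma(s,s).
\]
We regard these as formal sums of powers $q^a$, $a\in\Q$, with
coefficients in $\N\cup\{\infty\}$. They are thus always defined, and may
be multiplied and rearranged freely. In particular, concatenation of
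sequences corresponds to multiplication of transfer matrices, and $Z$ is
invariant under cyclic shifts of a loop.

A formal sum is \emph{finite} if it lies in $\N((q^{1/\Delta}))$ for some
$\Delta$. A transfer matrix is finite if all its entries are. We call a
loop \emph{admissible} if $Z(\gamma)$ is finite.

\subsection{Frames and $c$-vectors}

Give $N=\Z^n$ the skew-symmetric form $\br{x}{x'}=x\tp Jx'$ with
$\br{e_i}{e_j}=b_{ji}$, computed in the initial quiver $Q$. A \emph{frame}
is an ordered basis $f=(f_1,\dots,f_n)$ of $N$. It determines a quiver by
$b_{ji}=\br{f_i}{f_j}$. For $\epsilon=\pm1$, define $f'=\mu_v^\epsilon f$ by
\[
 f'_v=-f_v,\qquad f'_i=f_i+[\epsilon\br{f_v}{f_i}]_+f_v\quad(i\ne v).
\]
For either sign, the quiver of $f'$ is the mutation at $v$ of the quiver
of $f$. The two choices differ by a transvection:
\begin{equation}\label{eq:transv}
 \mu_v^+f=\tau_{f_v}(\mu_v^-f),\qquad
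 \tau_\alpha(x)=x+\br{\alpha}{x}\alpha .
\end{equation}

We carry two frames along $\seq m$. Both start at $(e_1,\dots,e_n)$ and are
permuted by relabelings.

The first frame $f$ is always mutated by $\mu^+_v$. Let
$\alpha_1,\dots,\alpha_T$ be the vectors $f_v$ at the successive mutating
vertices, taken just before the mutation. Let $M=M_{\seq m}$ be the matrix
whose columns form the final frame.

The second frame $c$ consists of the \emph{$c$-vectors}. Each $c_v$ lies in
$\epsilon\N^n$ for a sign $\epsilon$ \cite[Theorem 1.7]{DWZ}, and $c$ is
mutated by $\mu_v^\epsilon$ with this sign. The mutation is \emph{green}
if $\epsilon=1$ and \emph{red} if $\epsilon=-1$. The final frame gives the
matrix $C=C_{\seq m}$. Two sequences starting at $Q$ induce the same
\emph{cluster transformation}, that is, the same birational map of
$y$-variables, if and only if they have the same matrix $C$ \cite{Nak}.
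The reader may take this as the definition.

\subsection{Quantum dilogarithms}

Extend the form to $\widehat N=N\oplus N^*$ by $\br{x}{\eta}=\eta(x)$ and
$\br{\eta}{\eta'}=0$, for $x\in N$ and $\eta,\eta'\in N^*$. Transvections
act on $\widehat N$ by the formula in \eqref{eq:transv}. Introduce symbols
$y^x$, $x\in\widehat N$, with
\[
 y^xy^{x'}=q^{\br{x}{x'}/2}\,y^{x+x'}.
\]
All formal sums of monomials $q^ay^x$ with coefficients in
$\N\cup\{\infty\}$ form an associative semiring $\mathcal S$. We write
$X_x$ for the coefficient of $y^x$ in $X$, and call $X$ finite if every
$X_x$ is finite. Put
\[
 \E(z)=\sum_{k\ge0}\frac{q^{k^2/2}z^k}{(q)_k}=(-q^{1/2}z;q)_\infty,
 \qquad
 \Pi=\Pi_{\seq m}=\E(y^{\alpha_1})\cdots\E(y^{\alpha_T})\in\mathcal S .
\]
The next lemma adapts the state vectors of \cite{KT2} to the frame $f$.

\begin{lemma}\label{lem:kernel}
Let $x=s-Ms'$. Then $\K_{\seq m}(s,s')=q^{\br{x}{s}/2}\,\Pi_x$ if $x\in N$,
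and $\K_{\seq m}(s,s')=0$ otherwise.
\end{lemma}

\begin{proof}
The vector $\psi=\sum_is_if_i$ is unchanged by relabelings. At the $t$-th
mutation it becomes $\psi-k_t\alpha_t$, and
\begin{equation}\label{eq:kvee}
 k_t^\vee=k_t+\br{\alpha_t}{\psi}.
\end{equation}
Hence the states from $s$ to $s'$ correspond to the $k\in\N^T$ with
$\sum_tk_t\alpha_t=x$, and
\begin{equation}\label{eq:exponent}
 \sum_tk_tk_t^\vee=\sum_tk_t^2+\sum_{t<u}k_tk_u\br{\alpha_t}{\alpha_u}
 +\br{x}{s}.
\end{equation}
The first two sums on the right are twice the exponent of $q$ in the
corresponding term of $\Pi$.
\end{proof}

In \cite{KT1} a loop is called \emph{nondegenerate} if the $s$-variables
are determined by the $k$-variables. It is then called \emph{positive} if
the quadratic form $F(k)=\frac12\sum k_tk_t^\vee$ is positive on
$\N^T\setminus\{0\}$. For such loops our $Z(\gamma)$ is their partition
$q$-series $\sum_kq^{F(k)}/(q)_k$.

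\begin{lemma}\label{lem:finite}
A loop is admissible if and only if it is nondegenerate and positive. If
$(\gamma_1,\seq m,\gamma_2)$ is an admissible loop, then $\K_{\seq m}$ is
finite.
\end{lemma}

\begin{proof}
The terms of $Z$ correspond to the solutions of $(1-M)s=\sum k_t\alpha_t$.
So nondegeneracy means that $1-M$ is invertible, and a degenerate loop has
infinitely many states of weight $1$. If the loop is nondegenerate and
$F(k)\le0$ for some $k\in\N^T\setminus\{0\}$, the multiples of $k$ prevent
$Z$ from being finite.

For the rest we use an elementary fact. Suppose that a rational quadratic
form is positive at the nonzero lattice points of a rational polyhedral
cone in $\mathbb R_{\ge0}^T$. Its minimum on the slice $\sum k_t=1$ is
attained at a rational point, so it is positive. By compactness the form
tends to $+\infty$ on every polyhedron with that recession cone.

Applied to $F$, this shows that a positive loop is admissible. Now take
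$\seq m$ as in the statement. A nonzero $k\in\N^T$ with
$\sum k_t\alpha_t=0$ gives a state of $\seq m$ from $0$ to $0$. It extends
by zero to a state of the loop, so its exponent is positive. The fact now
applies to each polyhedron $\{k\ge0\mid\sum k_t\alpha_t=x\}$, and shows
that $\Pi_x$ is finite.
\end{proof}

\section{Theta functions of mutation sequences}\label{sec:fact}

In this section we split $\Pi_{\seq m}$ into two factors. One depends only
on the cluster transformation, and the other is a theta function.

\subsection{The factorization}

For $\alpha\in N$, the Jacobi triple product identity reads
\begin{equation}\label{eq:JTP}
 \vartheta_\alpha:=\E(y^{\alpha})\E(y^{-\alpha})
 =\frac1{(q)_\infty}\sum_{j\in\Z}q^{j^2/2}y^{j\alpha}.
\end{equation}
For $x\in\widehat N$ we have
\begin{equation}\label{eq:comm}
 y^x\,\vartheta_\alpha=\vartheta_\alpha\,y^{\tau_\alpha x},
\end{equation}
since both sides equal
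$(q)_\infty^{-1}\sum_jq^{j(j-\br{\alpha}{x})/2}y^{x+j\alpha}$.

Let $\beta_1,\dots,\beta_r\in\N^n$ be the vectors $-c_v$ at the red
mutations of $\seq m$, in chronological order. We call them the \emph{red
vectors}. The \emph{theta function} of $\seq m$ and its \emph{monodromy}
are
\[
 \Theta=\Theta_{\seq m}=\vartheta_{\beta_r}\cdots\vartheta_{\beta_1},
 \qquad
 \tau=\tau_{\seq m}=\tau_{\beta_1}\cdots\tau_{\beta_r}.
\]
By \eqref{eq:comm},
\begin{equation}\label{eq:Comm}
 y^x\,\Theta=\Theta\,y^{\tau x}.
\end{equation}
Let $P$ be the $n\times r$ matrix with columns $\beta_j$. Let $V$ be the
lower unitriangular matrix with $V_{ij}=\br{\beta_i}{\beta_j}$ for $i>j$,
so that $V-V\tp=P\tp JP$. Then
\begin{equation}\label{eq:explicit}
 \Theta=\frac1{(q)_\infty^{\,r}}\sum_{\lambda\in\Z^r}
 q^{V[\lambda]/2}y^{P\lambda},
 \qquad
 \tau|_N=1+P(V\tp)^{-1}P\tp J .
\end{equation}
For the second formula, note that $\tau x=x+\sum a_j\beta_j$ with
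$a_j=\br{\beta_j}{x+\sum_{i>j}a_i\beta_i}$. These equations say
$V\tp a=P\tp Jx$.

Finally, let $D=D_{\seq m}$ be the product, from left to right, of the
factors $\E(y^{\epsilon c_v})^{\epsilon}$ over all mutations of $\seq m$.
This is Keller's product \cite{Ke}. It is a power series
$\sum_{d\in\N^n}D_dy^d$ with $D_0=1$ and $D_d\in\Z((q^{1/2}))$.

\begin{theorem}\label{thm:fact}
For every mutation sequence of every quiver, the series $D$ depends only on
$Q$ and $C$, and its coefficients lie in $\N((q^{1/2}))$. Moreover
$M=\tau C$, and
\[
 \Pi=D\,\Theta\qquad\text{in }\mathcal S .
\]
\end{theorem}

For example, a \emph{backtrack} $(\mu_v,\mu_v)$ restores the frame $c$ and
the series $D$. Exactly one of its two mutations is red, with red vector
$\pm c_v$. So a backtrack inserts one factor $\vartheta_{c_v}$ into
$\Theta$.

\subsection{Proof of Theorem \ref{thm:fact}}

We use three results on skew-symmetric cluster algebras with principal
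coefficients and their quantizations.
\begin{itemize}
\item[(a)] A cluster variable is determined by its $g$-vector
\cite[Theorem 1.7]{DWZ}.
\item[(b)] Within a mutation class, a quantum seed is determined by its
specialization at $q^{1/2}=1$ \cite[Theorem 6.1]{BZ}.
\item[(c)] The Laurent expansion of a quantum cluster monomial in any
quantum cluster has coefficients in $\N[q^{\pm1/2}]$ \cite{Da}.
\end{itemize}

\emph{Step 1: quantum seeds.} This step is known \cite{FG,Ke,KN}; we
include it to fix the conventions. Let $g_1,\dots,g_n\in N^*$ be the basis
dual to $c$. Put $g_{n+j}=e_j+\br{e_j}{\cdot}|_N\in\widehat N$. Then
$g_1,\dots,g_{2n}$ is a basis of $\widehat N$, and
\[
 \br{c_v}{g_i}=\delta_{vi},\qquad
 c_v=\sum_{i=1}^{2n}\tilde b_{iv}\,g_i,
\]
where $\tilde b_{iv}=\br{c_i}{c_v}$ for $i\le n$ and
$\tilde b_{n+j,v}=C_{jv}$. Thus $(\tilde b_{iv})$ and $(\br{g_i}{g_j})$
form a compatible pair in the sense of \cite{BZ}, with principal
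coefficients at the initial seed.

A mutation at $v$ of sign $\epsilon$ changes only $g_v$, to
$g'_v=-g_v+\sum_{i\le2n}[-\epsilon\tilde b_{iv}]_+g_i$. The element
$y^{c_v}$ commutes with $y^{g_i}$ for $i\ne v$. From
$\E(z)=(1+q^{1/2}z)\E(qz)$ and $\br{c_v}{g'_v}=-1$ we get, for both signs,
\[
 \E(y^{\epsilon c_v})^{\epsilon}\,y^{g'_v}\,\E(y^{\epsilon c_v})^{-\epsilon}
 =y^{g'_v}+y^{g'_v+\epsilon c_v}.
\]
This is the quantum exchange relation. By induction, the elements
$Dy^{g_i}D^{-1}$ form the quantum cluster reached by $\seq m$, and
$g_1,\dots,g_n$ are its $g$-vectors.

If $\seq m'$ has the same matrix $C$, it has the same $g_i$. By (a) and (b)
it reaches the same quantum cluster. Hence $D_{\seq m'}^{-1}D_{\seq m}$
commutes with $y^\eta$ for all $\eta\in N^*$, and so it equals $1$.

\emph{Step 2: positivity.} Let $\rho\in N^*$ be given by $\rho(e_i)=1$ for
all $i$. For $j\ge0$, the element $y^{j\rho}$ is a cluster monomial of the
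initial seed. Expanding it in the final cluster and using (c), we find that
$D^{-1}y^{j\rho}D$ is a Laurent polynomial with nonnegative coefficients.
The same is then true of
\[
 y^{-j\rho}D^{-1}y^{j\rho}\,D
 =\Bigl(\sum_dq^{j\rho(d)}(D^{-1})_d\,y^d\Bigr)D .
\]
As $j\to\infty$, the coefficient of each $y^d$ on the right converges
$q$-adically to $D_d$. Therefore $D_d\in\N((q^{1/2}))$.

\emph{Step 3: induction.} Assume $f=\tau c$ and $\Pi=D\Theta$. A relabeling
preserves both statements. Append a mutation at $v$, and mark the new data
with primes. By \eqref{eq:Comm},
\[
 \Pi'=D\,\Theta\,\E(y^{\tau c_v})=D\,\E(y^{c_v})\,\Theta,
 \qquad f'=\tau(\mu_v^+c).
\]
If the mutation is green, then $D'=D\,\E(y^{c_v})$ and $c'=\mu_v^+c$, while
$\Theta$ and $\tau$ do not change. This gives the claim.

If it is red, put $\beta=-c_v$, so that $D=D'\,\E(y^\beta)$. By Step 2,
this equation holds in $\mathcal S$. Associativity in $\mathcal S$ gives
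\[
 \Pi'=D'\,\E(y^\beta)\E(y^{-\beta})\,\Theta=D'\vartheta_\beta\Theta=D'\Theta'.
\]
Also $f'=\tau\tau_\beta(\mu_v^-c)=\tau'c'$ by \eqref{eq:transv}. \qed

\section{Classification of moves}\label{sec:moves}

\subsection{The invariance theorem}

We can now describe all replacements $\seq m\leftrightarrow\seq m'$ that
preserve the transfer matrix.

\begin{theorem}\label{thm:moves}
Let $\seq m$ and $\seq m'$ be mutation sequences starting at the same
quiver, and suppose that $\K_{\seq m}$ is finite. Then
$\K_{\seq m}=\K_{\seq m'}$ if and only if
\begin{equation}\label{eq:cond}
 C_{\seq m}=C_{\seq m'}\quad\text{and}\quad\Theta_{\seq m}=\Theta_{\seq m'}.
\end{equation}
In particular, if $\gamma=(\gamma_1,\seq m,\gamma_2)$ is any admissible
loop and \eqref{eq:cond} holds, then $\gamma'=(\gamma_1,\seq m',\gamma_2)$
is an admissible loop and $Z(\gamma)=Z(\gamma')$.
\end{theorem}

In the last statement, the data of $\seq m$ and $\seq m'$ are computed from
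the quiver at which they start.

If there is a single arrow $v\to w$, the sequences $(\mu_v,\mu_w)$ and
$(\mu_w,\mu_v,\mu_w,(vw))$ have the same matrix $C$ and no red mutations.
This case of the theorem is the pentagon invariance of \cite{KT1}.

\begin{rem}\label{rem:lattice}
There is a simple sufficient condition that needs no finiteness. Suppose
$C=C'$, $V'=U\tp VU$ and $P'=PU$ for some $U\in GL_r(\Z)$. Then
\eqref{eq:explicit} and Theorem \ref{thm:fact} give $\Pi=\Pi'$ and $M=M'$,
so the transfer matrices agree.
\end{rem}

The main point of the proof is that the factorization of Theorem
\ref{thm:fact} is unique.

\begin{prop}\label{prop:unique}
If $\Pi_{\seq m}=\Pi_{\seq m'}$ and this element is finite, then
$D_{\seq m}=D_{\seq m'}$, $\Theta_{\seq m}=\Theta_{\seq m'}$, and
$\tau_{\seq m}=\tau_{\seq m'}$ on $\widehat N$.
\end{prop}

\begin{proof}
Write $\Pi=D\Theta=D'\Theta'$. Since $D_0=D'_0=1$, both $\Theta$ and
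$\Theta'$ are finite. Let $\mathbb T$ be the algebra spanned by the $y^x$,
$x\in\widehat N$, over $\Q((q^{1/2}))$. It is an Ore domain; let
$\mathbb F$ be its skew field of fractions. The isometries $\tau,\tau'$ act
on both by automorphisms.

Arbitrary formal sums of the $y^x$ over $\Q((q^{1/2}))$ form a
$\mathbb T$-bimodule, which contains $\Pi$. For $a,b\in\mathbb T$ we have
\begin{equation}\label{eq:bimod}
 a\,\Pi\,\tau(b)=(aDb)\,\Theta,
\end{equation}
and each coefficient on the right is a $q$-adically convergent sum. For
monomials $a,b$ this follows from \eqref{eq:Comm} and the finiteness of
$\Pi$. The general case follows by linearity.

\emph{Step 1.} Take $\eta\in N^*$ with $\eta(e_i)>0$ for all $i$. By
\eqref{eq:bimod},
\begin{equation}\label{eq:scale}
 y^{-j\eta}\,\Pi\,\tau(b)\,y^{j\tau\eta}
 =\Bigl(\sum_xq^{j\br{x}{\eta}}(Db)_x\,y^x\Bigr)\Theta .
\end{equation}
For $j=0$, the terms contributing to a fixed coefficient have $q$-adic
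valuations bounded below. So, as $j\to\infty$, the terms with the least
value of $\br{x}{\eta}$ dominate. For $b=1$ this gives, coefficientwise,
\begin{equation}\label{eq:limit}
 \Theta=\lim_{j\to\infty}y^{-j\eta}\,\Pi\,y^{j\tau\eta}.
\end{equation}

Next we claim that $\Pi\,\tau(b)=0$ implies $b=0$. Suppose $b\neq0$. Let
$b_0$ be the part of $b$ on which $\br{x}{\eta}$ takes its least value $l$.
Dividing \eqref{eq:scale} by $q^{jl}$ and letting $j\to\infty$ gives
$b_0\Theta=0$. For generic $\eta$, the monomials of $b_0$ have the same
component in $N$, and hence distinct components in $N^*$. As $\Theta$ is
nonzero and supported on $N$, we get $b_0\Theta\ne0$, a contradiction.

\emph{Step 2.} Give $\widehat N$ a translation-invariant total order with
all $e_i>0$. The series with well-ordered support form a skew field, which
contains $\mathbb F$, $D$ and $D'$. By the functional equation of $\E$,
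conjugation by $D^{\pm1}$ or $D'^{\pm1}$ preserves $\mathbb F$.

Let $a\in\mathbb T$. Choose a common right denominator $z\ne0$, so that
\[
 \tau(D^{-1}aD)=hz^{-1},\qquad\tau'(D'^{-1}aD')=h'z^{-1},
 \qquad h,h',z\in\mathbb T .
\]
Then $aD\,\tau^{-1}(z)=D\,\tau^{-1}(h)$, and \eqref{eq:bimod} gives
$a\Pi z=\Pi h$. In the same way $a\Pi z=\Pi h'$. By Step 1, $h=h'$. Thus
\[
 \tau(D^{-1}aD)=\tau'(D'^{-1}aD')
\]
for all $a\in\mathbb T$, and hence for all $a\in\mathbb F$.

\emph{Step 3.} Put $a=Dy^xD^{-1}$ and $E=D'^{-1}D$. We obtain
$y^{\tau'^{-1}\tau x}=Ey^xE^{-1}$. The lowest term on the right is $y^x$.
Therefore $\tau=\tau'$, and $E$ commutes with every $y^x$, which forces
$E=1$. Finally $\Theta=\Theta'$ by \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moves}]
By Lemma \ref{lem:kernel}, $\Pi$ is finite. If \eqref{eq:cond} holds,
Theorem \ref{thm:fact} gives $\Pi=\Pi'$. Proposition \ref{prop:unique} then
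gives $\tau=\tau'$, so $M=M'$ and the transfer matrices agree.

Conversely, suppose they agree. Since $\Pi_0\ne0$, we have
$\K_{\seq m}(Ms',s')\ne0$ for all $s'\in\Q^n$. Hence $(M-M')s'\in N$ for
all $s'\in\Q^n$, and so $M=M'$. Lemma \ref{lem:kernel} now gives
$\Pi=\Pi'$. By Proposition \ref{prop:unique}, $\Theta=\Theta'$ and
$C=\tau^{-1}M=C'$.

For the last statement, $\K_{\seq m}$ is finite by Lemma \ref{lem:finite},
and $C$ determines the final quiver. So $\gamma'$ is a loop with
$\K_{\gamma'}=\K_\gamma$.
\end{proof}

\subsection{Example 1 --- a move that does not come from pentagons}
\label{sec:hex}

Suppose there is no arrow $w\to v$; any number of arrows $v\to w$ is
allowed. The sequences
\[
 (\mu_v,\mu_w,\mu_w)\qquad\text{and}\qquad(\mu_w,\mu_w,\mu_v)
\]
have the same matrix $C$ and the single red vector $e_w$. They are
therefore interchangeable. This is the hexagonal relation of King and Qiu
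\cite{KQ}.

To see it in an admissible loop, let $R(a,b)$, for $a,b>0$, be the quiver
on four vertices with
\[
 b_{12}=b_{14}=b_{34}=a,\qquad b_{31}=b_{42}=b,\qquad b_{23}=a+ab .
\]
If $\sigma$ renames each vertex $i$ as $i-1$ modulo $4$, then
$(\mu_1,\sigma)$ is a loop \cite{FM}. On $R(2,4)$, direct computation shows
that the following loops are nondegenerate, with the quadratic forms
indicated:
\begin{align*}
 (\mu_1,\sigma):&\quad F=\tfrac12k_1^2,\\
 (\mu_1,\mu_2,\mu_2,\sigma):&\quad F=\tfrac12(k_1^2+k_2^2+k_3^2),\\
 (\mu_2,\mu_2,\mu_1,\sigma):&\quad
 F=k_1k_2+\tfrac12(k_1-k_2+2k_3)^2+\tfrac12k_3^2 .
\end{align*}
The last two are related by the move above, and both have
$Z=(-q^{1/2};q)_\infty^3$. Every $b_{ij}$ in this mutation class is even,
so no pentagon move can ever be applied.

\subsection{Example 2 --- the monodromy is not enough}

One might hope to replace $\Theta$ in \eqref{eq:cond} by the linear map
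$\tau$. This is impossible, even for sequences of equal length.

Consider the loop $\seq p=(\mu_1,\sigma)$ on the Somos-$4$ quiver
$R(1,2)^{op}$. The vector $\delta=(1,1,1,1)$ lies in the radical of the
form on $N$. While $c_1$ is positive, $\seq p$ acts by
\[
 (c_1,c_2,c_3,c_4)\longmapsto(c_1+c_2,\ c_3,\ c_1+c_4,\ -c_1).
\]
After $3j+i$ steps, with $0\le i\le2$, we find
$c_1=e_1+\dots+e_{i+1}+j\delta$. So all these mutations are green. Put
$a_j=e_1+j\delta$, $\seq b=(\mu_1,\mu_1)$ and
\[
 \seq m=(\seq b,\seq p^6,\seq b^3,\seq p^3),\qquad
 \seq m'=(\seq p^3,\seq b^3,\seq p^6,\seq b).
\]
Both sequences have the same $C$ and $D$ as $\seq p^9$, and
\[
 \Theta_{\seq m}=\vartheta_{a_2}^3\vartheta_{a_0},\qquad
 \Theta_{\seq m'}=\vartheta_{a_3}\vartheta_{a_1}^3 .
\]
The $a_j$ are pairwise orthogonal, and
$a_0^{\otimes2}+3a_2^{\otimes2}=3a_1^{\otimes2}+a_3^{\otimes2}$. Hence
$\tau_{\seq m}=\tau_{\seq m'}$ on $\widehat N$.

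Both transfer matrices are finite. Indeed, expand a fixed coefficient of
$D\Theta$ as a multiple sum. Reduction modulo $\Z e_1+\Z\delta$ bounds the
summation variables of the factors of $D$ with $i=1,2$. In the remaining
variables, the exponent is half the sum of their squares plus an affine
function.

However, $y^{a_0}$ occurs in $\Theta_{\seq m}$ and not in
$\Theta_{\seq m'}$. By Theorem \ref{thm:moves},
$\K_{\seq m}\ne\K_{\seq m'}$.

\section{Partition $q$-series and theta series I --- arbitrary loops}
\label{sec:decomp}

We next compare loops that have the same cluster transformation but
possibly different theta functions.

For a loop, $C$ is an isometry of $N$. Suppose that $1-C$ is invertible.
For $\xi$ in the finite group $(1-C)^{-1}N/N$, define the \emph{block}
\begin{equation}\label{eq:block}
 Z_\xi=\sum_{u\in\xi}q^{\br{u}{Cu}/2}\,D_{(1-C)u}.
\end{equation}
By Theorem \ref{thm:fact}, this is a formal sum with coefficients in
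$\N\cup\{\infty\}$ that depends only on $Q$, $C$ and $\xi$. If some loop
without red mutations has the matrix $C$, then $Z_\xi$ is the part of its
partition $q$-series in which the initial vector $s$ lies in $\xi$.

The red vectors enter through
\begin{equation}\label{eq:S}
 S=V-P\tp J(1-C)^{-1}P,\qquad
 p(\xi)=\bigl(\br{\beta_j}{\xi}\bigr)_{j=1}^r\in\Q^r/\Z^r .
\end{equation}
The matrix $S$ is symmetric. To see this, put $u_i=(1-C)^{-1}\beta_i$.
Then $Cu_i=u_i-\beta_i$, and $\br{Cu_i}{Cu_j}=\br{u_i}{u_j}$ becomes
$\br{\beta_i}{\beta_j}=\br{\beta_i}{u_j}-\br{\beta_j}{u_i}$.

\begin{theorem}\label{thm:decomp}
A loop $\gamma$ is admissible if and only if $1-C$ is invertible, all
blocks $Z_\xi$ are finite, and $S$ is positive definite. In that case
\begin{equation}\label{eq:decomp}
 Z(\gamma)=\frac1{(q)_\infty^{\,r}}\sum_{\xi\in(1-C)^{-1}N/N}Z_\xi
 \sum_{p\in\Z^r+p(\xi)}q^{\frac12S^{-1}[p]} .
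\end{equation}
\end{theorem}

We first illustrate the formula on the quiver $1\to2$. Mutate seven times,
always at the sink, and then exchange the two labels. With indices in
$\Z/7$, we have $k_t=s_t-s_{t+1}+s_{t+2}$ and $k_t^\vee=s_t+s_{t+2}$. This
gives $F=\sum_t(k_t^2+k_tk_{t+1}-k_tk_{t+3})$.

The fourth and fifth mutations are red, with $\beta_1=e_2$ and
$\beta_2=e_1$, and
\[
 C=\begin{pmatrix}-1&1\\-1&0\end{pmatrix},\qquad
 S=\frac13\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\]
The loop $(\mu_2,\mu_1)$ has the same matrix $C$ and no red mutations. Its
series is computed in \cite[Theorem 5.1]{KT1}, and \eqref{eq:decomp}
becomes
\[
 \sum_{k\in\N^7}\frac{q^{F(k)}}{(q)_k}
 =\frac1{(q)_\infty^2}\sum_{a,b\ge0}
 \frac{q^{\frac23(a^2+ab+b^2)}}{(q)_a(q)_b}
 \sum_{p_1,p_2\in\Z+\frac{a-b}3}q^{p_1^2+p_1p_2+p_2^2}.
\]
Both sides begin $1+14q+42q^2+\cdots$, as does the basic character of
$G_2^{(1)}$. Compare \cite{KS}, where that character is found in a
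monodromy trace.

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
By Lemma \ref{lem:kernel}, Theorem \ref{thm:fact} and \eqref{eq:explicit},
\[
 Z(\gamma)=(q)_\infty^{-r}\sum D_d\,q^{H/2}.
\]
The sum is over the triples $(d,\lambda,s)\in\N^n\times\Z^r\times\Q^n$ with
$(1-M)s=d+P\lambda$, and
\[
 H=\br{d}{s}+V[\lambda]+\br{P\lambda}{\psi},\qquad\psi=s-d .
\]
For such a triple, define $\nu\in\Q^r$ by
\begin{equation}\label{eq:nu}
 V\nu=V\tp\lambda+P\tp J\psi .
\end{equation}
From \eqref{eq:explicit} and $V-V\tp=P\tp JP$ we have
$\tau P=P(V\tp)^{-1}V$. Hence
$\tau P\nu=P\lambda+(\tau-1)\psi=\tau\psi-Ms$. Since $M=\tau C$, this says
\begin{equation}\label{eq:s}
 (1-C)s=d+P\nu .
\end{equation}
Applying \eqref{eq:nu} twice, we also get
\begin{equation}\label{eq:H}
 H=\br{d}{s}+\lambda\tp V\nu=\br{d}{s}+V[\nu]-\br{P\nu}{\psi}.
\end{equation}

Suppose $Cs=s$ for some nonzero $s\in N$. Taking $d=0$ and
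$\lambda=-(V\tp)^{-1}P\tp Js$ gives a triple with $\nu=0$ and $H=0$. Its
multiples show that $\gamma$ is not admissible. So we may assume that $1-C$
is invertible.

Put $u=(1-C)^{-1}d$ and $w=(1-C)^{-1}P\nu$. By \eqref{eq:s}, $s=u+w$ and
$\psi=Cu+w$. The terms of \eqref{eq:H} that involve both $u$ and $w$ are
\[
 \br{u-Cu}{w}-\br{w-Cw}{Cu}=\br{u}{w}+\br{Cw}{Cu}=0 .
\]
Together with \eqref{eq:nu}, this yields
\begin{equation}\label{eq:split}
 H=\br{u}{Cu}+S[\nu],\qquad S\nu=V\tp\lambda+P\tp JCu .
\end{equation}

If $Ms=s$ for some $s\ne0$, then $\gamma$ is not admissible. In this case
the triple $(0,0,s)$ has $S\nu=0$ and $P\nu=(1-C)s\ne0$, so $S$ is not
positive definite either.

Otherwise each pair $(d,\lambda)$ belongs to exactly one triple. Taking
$d=0$ in \eqref{eq:split} shows that $S$ is invertible. Fix $d$ and let
$\xi=u+N$. We have $Cu\equiv u$ modulo $N$, and $V$ is unimodular. So, as
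$\lambda$ runs over $\Z^r$, the vector $p=S\nu$ runs once over
$\Z^r+p(\xi)$. This proves \eqref{eq:decomp} with coefficients in
$\N\cup\{\infty\}$.

Every theta series in \eqref{eq:decomp} is nonzero, and so is $Z_0$. Hence
the right side is finite exactly when all blocks are finite and $S$ is
positive definite.
\end{proof}

\begin{rem}\label{rem:conj}
Conjugation can change the blocks. In Section \ref{sec:hex}, the loop
$(\mu_2,\mu_1,\sigma,\mu_2)$ on $\mu_2R(2,4)$ is conjugate to
$(\mu_1,\sigma)$. It mutates three distinct vertices, so neither loop has
a red mutation. Being a cyclic shift of $(\mu_2,\mu_2,\mu_1,\sigma)$, it has
$Z=(-q^{1/2};q)_\infty^3$, whereas $Z(\mu_1,\sigma)=(-q^{1/2};q)_\infty$.

In general, applying \eqref{eq:decomp} to an admissible loop and to a
cyclic shift of it gives a linear relation, with theta coefficients,
between the blocks of two conjugate transformations. We do not know whether
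any two conjugate transformations with finite blocks are linked by a chain
of such relations.
\end{rem}

\section{Partition $q$-series and theta series II --- square products}
\label{sec:square}

\subsection{Loops with the bipartite cluster transformation}

Let $Q,Q'$ be alternating quivers of type $A$, $D$ or $E$, with Cartan
matrices $\mathcal C_Q,\mathcal C_{Q'}$. The vertices of the square product
$Q\square Q'$ fall into two classes $\seq m_\pm$, with no arrows inside a
class. At a vertex of $\seq m_+$, the arrows in the direction of $Q'$ are
incoming and those in the direction of $Q$ are outgoing.

By \cite[Theorem 6.1]{KT1} and its proof, $\gamma_0=(\seq m_+,\seq m_-)$ is
an admissible loop with
\[
 s=s(k):=(1\otimes\mathcal C_{Q'}^{-1})k,\qquad k^\vee=Gk,\qquad
 G=\mathcal C_Q\otimes\mathcal C_{Q'}^{-1}.
\]
It mutates each vertex once, so it has no red mutations. Theorem
\ref{thm:decomp} therefore extends the formula of \cite{KT1} as follows.

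\begin{cor}\label{cor:square}
Let $\gamma$ be any loop on $Q\square Q'$ with the same cluster
transformation as $\gamma_0$. It is admissible if and only if $S$ is
positive definite, and then
\[
 Z(\gamma)=\frac1{(q)_\infty^{\,r}}\sum_{k\ge0}\frac{q^{G[k]/2}}{(q)_k}
 \sum_{p\in\Z^r+p(s(k))}q^{\frac12S^{-1}[p]} .
\]
\end{cor}

\subsection{Characters of integrable modules}

Now let $Q'$ be of type $A_{\ell-1}$, $\ell\ge2$. Let $\mathfrak g$ be the
simple Lie algebra of type $Q$, with rank $n_0$, Coxeter number $h$, simple
roots $a_i$, root lattice $\mathsf Q$ and weight lattice $\mathsf P$. Put
$\omega(k)=\sum_{i,j}j\,k_{(i,j)}a_i$. The vacuum module of level $\ell$
has the character
\begin{equation}\label{eq:KNS}
 \frac1{(q)_\infty^{n_0}}\sum_{k\ge0}\frac{q^{G[k]/2}}{(q)_k}
 \sum_{\zeta\in\omega(k)+\ell\mathsf Q}q^{|\zeta|^2/2\ell}e^{\zeta}.
\end{equation}
This was conjectured in \cite{KNS}, and proved in \cite{Ge} for type $A$
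and in \cite{BKP} in general.

The class of $s(k)$ modulo $N$ carries the same information as the class of
$\omega(k)$ modulo $\ell\mathsf Q$. So the blocks of $\gamma_0$ are
normalized string functions. By \cite{KP}, each $q^{-c/24}Z_\xi$ is a
modular function, where $c=n_0h(\ell-1)/(h+\ell)$. Consequently
$q^{-(c+r)/24}Z(\gamma)$ is a modular function for every admissible loop in
Corollary \ref{cor:square} with this $Q'$.

A suitable choice of $\gamma$ restores the whole character. Let $I$ be the
set of vertices $(i,\ell-1)$, where $i$ runs over the vertices of $Q$. Let
$\seq b_\pm$ consist of one backtrack at each vertex of $I\cap\seq m_\pm$.

\begin{theorem}\label{thm:affine}
The loop $\gamma=(\seq m_+,\seq b_-,\seq b_+,\seq m_-)$ on
$Q\square A_{\ell-1}$ is admissible, and
\[
 Z(\gamma)=\sum_{\Lambda}\tr_{L(\ell\Lambda)}q^{L_0}.
\]
Here $\Lambda$ runs over the fundamental weights of level one of
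$\widehat{\mathfrak g}$, and $L_0$ is the Sugawara operator.
\end{theorem}

\begin{proof}
Index the vectors $\alpha_t$ of $\gamma_0$ by vertices. The red vectors of
$\gamma$ are the $\alpha_w$ for $w\in I\cap\seq m_-$, followed by the
$\alpha_v$ for $v\in I\cap\seq m_+$. For such $v$ and $w$, the number
$\br{\alpha_v}{\alpha_w}=b_{wv}$ is $-1$ if they are adjacent and $0$
otherwise. Vectors from the same class are orthogonal. Hence
$2V[\nu]=\mathcal C_Q[\nu]$.

Apply \eqref{eq:exponent} to $\gamma_0$, with $k=\nu$ supported on $I$.
Since $(\mathcal C_{Q'}^{-1})_{\ell-1,j}=j/\ell$, we obtain
\[
 \tfrac{\ell-1}{\ell}\,\mathcal C_Q[\nu]=G[\nu]
 =V[\nu]+\br{P\nu}{(1-C)^{-1}P\nu}=2V[\nu]-S[\nu].
\]
Thus $S=\mathcal C_Q/\ell$, which is positive definite.

By \eqref{eq:kvee}, the component of $p(s(k))$ at the vertex $(i,\ell-1)$
is congruent modulo $\Z$ to $(Gk)_{(i,\ell-1)}=(a_i,\omega(k))/\ell$. So
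the vectors $p$ in Corollary \ref{cor:square} are given by
$p_i=(a_i,\zeta)/\ell$ with $\zeta\in\omega(k)+\ell\mathsf P$, and
$\frac12S^{-1}[p]=|\zeta|^2/2\ell$.

It follows that $Z(\gamma)$ is \eqref{eq:KNS} with $\mathsf Q$ replaced by
$\mathsf P$ and with $e^\zeta=1$. The finite parts $\bar\Lambda$ of the
level one weights represent $\mathsf P/\mathsf Q$. Spectral flow by
$\bar\Lambda$ takes $L(\ell\Lambda_0)$ to $L(\ell\Lambda)$. It shifts each
weight $\zeta$ by $\ell\bar\Lambda$ and preserves $L_0-|\zeta|^2/2\ell$.
Summing over $\mathsf P/\mathsf Q$ gives the formula.
\end{proof}

\end{document}
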